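\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ind{\mathbf{1}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Lineages under a moving optimum:\\ a short proof of the Ornstein-Uhlenbeck limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a large population with logistic competition, at equilibrium behind an optimal trait that moves at constant speed. Calvez, Henry, M\'el\'eard and Tran proved that the lineage of a sampled individual, read backward in time, is asymptotically an Ornstein-Uhlenbeck process. We give a short and self-contained proof. Competition adds the same death rate to everyone, so one random weight compensates for it exactly. This weight makes distinct families uncorrelated, and it cancels when an individual is sampled. Chebyshev's inequality and one change of measure then give the theorem. The proof uses neither the macroscopic limit of the population nor a comparison with a process whose competition is frozen. It needs no moment assumption. For independent initial traits, it also gives a rate $1/K$ in total variation, where $K$ is the carrying capacity.
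\end{abstract}

\medskip\noindent Keywords: ancestral lineage, logistic competition, moving optimum, Yule process, Feynman-Kac formula, time reversal.

\section{Introduction}

A population whose environment changes steadily can survive by following the optimal phenotype at a distance \cite{BL}. Most of its members are then maladapted, and one may ask whether their ancestors were too. Calvez, Henry, M\'el\'eard and Tran \cite{CHMT} answered this question for an individual-based model. The purpose of this note is to give a simpler proof of their theorem.

\medskip
We describe the model in the frame that moves with the optimum. Let $\sigma,c>0$ and let $K$ be a positive integer. Each individual carries a real trait, which moves as a Brownian motion with variance $\sigma^2$ and drift $-\sigma c$. An individual of trait $x$ produces offspring of trait $x$ at rate $1$. It dies at rate $x^2/2+N_t/K$, where $N_t$ is the population size. The associated macroscopic equation is
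\begin{equation}\label{pde}
\partial_t f=\frac{\sigma^2}{2}\partial^2_{xx}f+\sigma c\,\partial_xf+\Big(1-\frac{x^2}{2}-\int_\R f(t,y)\,dy\Big)f .
\end{equation}
Set
\begin{equation}\label{F}
\lambda=1-\frac{c^2}{2}-\frac{\sigma}{2},\qquad F(x)=\frac{\lambda}{\sqrt{2\pi\sigma}}\exp\Big(-\frac{(x+c)^2}{2\sigma}\Big).
\end{equation}
As in \cite{CHMT}, we assume throughout the persistence condition $\lambda>0$. Then $F$ is a positive stationary solution of \eqref{pde}, of mass $\lambda<1$. Only the formulas \eqref{F} will be used in the proofs.

\begin{thm}[\cite{CHMT}]\label{intro}
Fix $T>0$. Suppose that the initial population, each individual having mass $1/K$, converges to $F(x)dx$ as $K\to\infty$. Then the lineage of an individual drawn uniformly at time $T$, read backward, converges in law to the solution of
\begin{equation}\label{OU}
d\widehat Y_s=-\sigma\widehat Y_s\,ds+\sigma\,dW_s,\qquad \widehat Y_0\sim F(x)dx/\lambda,
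\end{equation}
where $W$ is a Brownian motion independent of $\widehat Y_0$.
\end{thm}

The precise statement is Theorem \ref{main}. It contains Theorems 1.1 and 4.10 of \cite{CHMT} (numbering of the 2021 preprint), without their moment assumptions.

\medskip
Let us outline the argument. If $f$ solves \eqref{pde}, then $f\exp(\int_0^t\int_\R f\,dy\,ds)$ solves the same equation without the competition term. This is a familiar device for mutation-selection equations (see e.g.\ \cite{AC}). We apply it directly to the finite population, with the random weight $e^R$, where $R=\int_0^T N_t\,dt/K$. To do so, we first draw all births and traits as if nobody died, and we condition on them. Whether a given lineage is still alive is then an indicator with at most one jump, to which an elementary martingale is attached. Lineages from different founders never die at the same time, so their martingales are orthogonal. Hence $e^R$ times the empirical measure of the lineages has an explicit Feynman-Kac mean and a variance of order $1/K$. Uniform sampling takes a ratio in which $e^R$ cancels, so we never have to find the limit of $N_t/K$. Finally, we read the Feynman-Kac integral from its endpoint. Its weight becomes a bounded Girsanov density, which produces \eqref{OU}.

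\medskip
The proof in \cite{CHMT} starts from moment estimates and from the convergence of the population to \eqref{pde}, obtained by tightness and uniqueness. It then couples the historical process with a branching process in which competition is frozen at $\lambda$. It computes the mean size of that process, derives its time-inhomogeneous spine, and reverses the spine by a theorem of Haussmann and Pardoux. Henry, M\'el\'eard and Tran \cite{HMT}, who treat jump mutations, replaced the Gaussian computations by duality theory. Deangeli Bravo \cite{DB} extended the method to horizontal transfer and to non-stationary populations. Both works keep the macroscopic limit, the coupling, the spine and a general theorem on time reversal of Markov processes. None of these four steps appears below. In exchange, we rely on the interaction being the same for all individuals, which is not the case in \cite{DB}.

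Two of our ingredients have clear antecedents. First, weights that turn an interacting particle system into an unbiased estimator of a Feynman-Kac semigroup are classical for systems with resampling, see Del Moral \cite{DM} and Villemonais \cite{V}. The closest statement to our Proposition \ref{FK} is that of Cox, Horton and Villemonais \cite[Theorem 2.6]{CHV}, who also deduce an $L^2$ bound for the normalized measure. They require the birth rate minus the death rate of a particle to depend on its own state only, which fails for logistic deaths. What we add is the use of such a weight in the present model, and its proof by conditioning on the forest of births. Second, the backward dynamics is known to be the transform by $F$ of the adjoint Feynman-Kac semigroup, see Forien, Garnier and Patout \cite{FGP} and \cite{HMT}, and also Collet, M\'el\'eard and San Mart\'in \cite{CMS}. Proposition \ref{reversal} is a direct pathwise check of this fact. Lineages under more general interactions have been studied through spines \cite{B,Ku} and lookdown constructions \cite{EKLRT}. No result of the works cited so far is used in our proofs.

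\medskip
Section \ref{sec:model} constructs the population. Section \ref{sec:FK} computes the mean of the weighted population and bounds its variance. Section \ref{sec:typical} reverses time and concludes.

\section{The population process in the moving frame}\label{sec:model}

Fix $T>0$ and let $\Co=C([0,T],\R)$, with the uniform norm. We write $\langle\mu,\varphi\rangle=\int\varphi\,d\mu$. Under $\P_x$, the process $X$ is $X_t=x+\sigma(B_t-ct)$, with $B$ a standard Brownian motion. The initial condition consists of $N_0$ \emph{founders} with traits $x_1,\dots,x_{N_0}$, all possibly random, and we set
\[
Z_0^K=\frac1K\sum_{k=1}^{N_0}\delta_{x_k}.
\]
In a population of size $n$, we let the death rate due to competition be any number $\kappa_K(n)$ with
\[
0\le\kappa_K(n)\le n/K .
\]
This covers the two conventions $n/K$ and $(n-1)/K$ that appear in \cite{CHMT}. We use the usual Poisson construction, but reveal the births before the deaths. All the Poisson processes and Brownian motions below are independent of each other and of the initial condition. The index $K$ is often omitted.

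\subsection{The underlying forest of births}

Suppose first that nobody dies. Each individual has offspring at the times of its own Poisson process of rate $1$. An offspring starts from the current trait of its parent, and then follows the increments of its own copy of $X$. Let $\cG$ be the $\sigma$-field generated by this forest, with its initial condition and its traits, up to time $T$.

The \emph{family} $\cT_k$ consists of founder $k$ and its descendants born by time $T$. Put $n_k=|\cT_k|$ and $\cT=\bigcup_k\cT_k$. Given the initial condition, the $n_k$ are the values at time $T$ of independent Yule processes. They are therefore geometric \cite[Chapter III]{AN}:
\begin{equation}\label{yule}
\P(n_k=m)=a(1-a)^{m-1}\quad(m\ge1),\qquad a=e^{-T},\qquad \E[n_k]=e^T.
\end{equation}

For $i\in\cT$ and $t\le T$, let $i(t)$ be the youngest individual born by time $t$ among $i$ and its ancestors. The \emph{lineage} $X^i\in\Co$ maps $t$ to the trait of $i(t)$ at time $t$. Given the initial condition and all birth times, the lineage of $i\in\cT_k$ is made of increments of independent copies of $X$ over fixed consecutive intervals. So it has the law of $X$ under $\P_{x_k}$, and for bounded measurable $\Psi:\Co\to\R$,
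\begin{equation}\label{m21}
\E\Big[\sum_{i\in\cT_k}\Psi(X^i)\,\Big|\,N_0,x_1,\dots,x_{N_0}\Big]=e^T\,\E_{x_k}[\Psi(X)].
\end{equation}

\subsection{Deaths and the historical measure}

Give each individual $j$ a Poisson point measure $Q^j(dt,d\theta)$ on $\R_+^2$ with Lebesgue intensity. The set $V_t\subset\cT$ of living individuals, of size $N_t$, starts from the founders and evolves by two rules.
\begin{itemize}
\item An offspring enters $V$ at its birth time if its parent is then in $V$. Otherwise it never enters.
\item An individual $j\in V_{t-}$ leaves for good at time $t$ if $Q^j$ has an atom $(t,\theta)$ with $\theta\le\rho^j_{t-}$, where
\[
\rho^j_t=\tfrac12(X^j_t)^2+\kappa_K(N_t).
\]
\end{itemize}
The set $\cT$ is finite, the lineages are continuous, and $N_t\le|\cT|$. So the rates $\rho^j_t$ have a finite $\cG$-measurable bound, and only finitely many atoms matter. The process is thus well defined on $[0,T]$, and it has the birth rates, death rates and motions of the model. The historical measure at time $T$ and the accumulated competition are
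\begin{equation}\label{R}
H^K_T=\frac1K\sum_{i\in V_T}\delta_{X^i},\qquad R=\int_0^T\kappa_K(N_t)\,dt\ \le\ \frac{T|\cT|}{K}.
\end{equation}

\section{A Feynman-Kac formula for the interacting process}\label{sec:FK}

For $y\in\Co$, let $w(y)=\exp\big(-\frac12\int_0^Ty_t^2\,dt\big)\le1$.

\subsection{Survival of one and of two lineages}

\begin{lem}\label{survival}
For $i\in\cT$, and for $j\in\cT$ outside the family of $i$,
\[
\E\big[e^R\,\ind_{\{i\in V_T\}}\,\big|\,\cG\big]=w(X^i),\qquad
\E\big[e^{2R}\,\ind_{\{i,j\in V_T\}}\,\big|\,\cG\big]=w(X^i)\,w(X^j).
\]
\end{lem}

\begin{proof}
We work conditionally on $\cG$, in the filtration of the measures $Q^j$. The forest is then fixed and the rates are bounded. Let $I^i_t=\ind_{\{i(t)\in V_t\}}$, so that $I^i_0=1$. By the first rule, $I^i$ does not change when $i(t)$ passes from a parent to its offspring. By the second rule,
\[
I^i_t=1-\int_{(0,t]\times\R_+}I^i_{s-}\,\ind_{\{\theta\le\rho^i_{s-}\}}\,Q^{i(s)}(ds,d\theta).
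\]
Thus $I^i_t+\int_0^t\rho^i_sI^i_s\,ds$ is a martingale. The bounded process
\[
M^i_t=I^i_t\,e^{\int_0^t\rho^i_sds}\qquad\text{satisfies}\qquad
dM^i_t=e^{\int_0^t\rho^i_sds}\big(dI^i_t+\rho^i_tI^i_t\,dt\big),
\]
so it is a martingale of finite variation, started at $1$.

Different families use independent Poisson measures, so $M^i$ and $M^j$ almost surely have no common jump. Then $d(M^iM^j)_t=M^i_{t-}dM^j_t+M^j_{t-}dM^i_t$, and $M^iM^j$ is a bounded martingale too. Hence $M^i_T$ and $M^i_TM^j_T$ both have conditional mean $1$. Since $M^i_T=e^R\,\ind_{\{i\in V_T\}}/w(X^i)$, this is the claim.
\end{proof}

\subsection{Mean and variance of the weighted population}

For bounded measurable $\Phi:\Co\to\R$, define
\[
\Gamma^K(\Phi)=e^R\,\langle H^K_T,\Phi\rangle,\qquad g_\Phi(x)=e^T\,\E_x\big[w(X)\Phi(X)\big].
\]
With $n_1$ and $a$ as in \eqref{yule}, let $A=\E[n_1^2e^{an_1}]\ge1$. This constant depends only on $T$, and it is finite because $e^a(1-a)<1$.

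\begin{prop}\label{FK}
Suppose that $N_0=zK$ is deterministic and that the traits $x_k$ are independent (for instance deterministic). Then, for $K\ge Te^T$,
\[
\E\big[\Gamma^K(\Phi)\big]=\E\big[\langle Z^K_0,g_\Phi\rangle\big],\qquad
\operatorname{Var}\big(\Gamma^K(\Phi)\big)\le\frac{z\,A^{1+Te^Tz}}{K}\,\|\Phi\|_\infty^2 .
\]
\end{prop}

\begin{proof}
We may assume $\|\Phi\|_\infty\le1$. Write $\Gamma^K(\Phi)=\frac1K\sum_{k=1}^{N_0}S_k$, and introduce $\widetilde S_k$, where
\[
S_k=\sum_{i\in\cT_k}e^R\,\ind_{\{i\in V_T\}}\,\Phi(X^i),\qquad
\widetilde S_k=\sum_{i\in\cT_k}w(X^i)\,\Phi(X^i).
\]
By \eqref{R}, we have $S_k^2\le n_k\,e^{T|\cT|/K}\sum_{i\in\cT_k}e^R\,\ind_{\{i\in V_T\}}$. Put $p=T/(aK)\le1$. Lemma \ref{survival}, the independence of the family sizes and Jensen's inequality give
\begin{equation}\label{second}
\E[S_k^2]\le\E\big[n_k^2\,e^{T|\cT|/K}\big]=\E\big[n_1^2e^{pan_1}\big]\,\E\big[e^{pan_1}\big]^{N_0-1}\le A^{1+pN_0}=A^{1+Te^Tz}.
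\end{equation}
Lemma \ref{survival} also gives
\[
\E[S_k\,|\,\cG]=\widetilde S_k,\qquad \E[S_kS_l\,|\,\cG]=\widetilde S_k\widetilde S_l\quad(k\ne l).
\]
The $\widetilde S_k$ are independent, since each involves only the births and traits of one family. So the $S_k$ are uncorrelated, and \eqref{second} yields the variance bound. Finally, $\E[S_k]=\E[\widetilde S_k]=\E[g_\Phi(x_k)]$ by \eqref{m21}.
\end{proof}

\section{The typical lineage}\label{sec:typical}

Let $\widehat Y$ solve \eqref{OU}, and put $Y_t=\widehat Y_{T-t}$ for $t\in[0,T]$.

\subsection{Time reversal of the Feynman-Kac measure}

We use Girsanov's theorem in the following form \cite[Chapter VIII]{RY}. Let $W$ be a Brownian motion and $h$ a continuous adapted process. If $D_s=\exp(\int_0^sh\,dW-\frac12\int_0^sh^2du)$ is a martingale on $[0,T]$, then $W_s-\int_0^sh\,du$ is a Brownian motion on $[0,T]$ under $D_T\cdot\P$.

\begin{prop}\label{reversal}
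For bounded measurable $\Phi:\Co\to\R$,
\[
\int_\R F(x)\,g_\Phi(x)\,dx=\lambda e^{\lambda T}\,\E[\Phi(Y)].
\]
\end{prop}

\begin{proof}
Let $X_t=x+\sigma(B_t-ct)$. The process $W_s=B_{T-s}-B_T$ is a Brownian motion on $[0,T]$. For $y\in\R$, put $\xi^y_s=y+\sigma(W_s+cs)$. When $y=X_T$, we have $X_{T-s}=\xi^y_s$ for all $s$, and in particular $x=\xi^y_T$. For fixed $B$, the map $x\mapsto y=X_T$ is a translation. Moreover, $w$ is invariant under time reversal. By Fubini's theorem,
\begin{equation}\label{translate}
\int_\R F(x)\,g_\Phi(x)\,dx=e^{\lambda T}\int_\R F(y)\,\E\big[D^y_T\,\Phi(\xi^y_{T-\cdot})\big]\,dy,
\end{equation}
where
\[
D^y_s=\frac{F(\xi^y_s)}{F(y)}\exp\int_0^s\Big(1-\lambda-\frac{(\xi^y_u)^2}{2}\Big)du .
\]
Fix $y$ and drop it from the notation. We have $(\log F)'(x)=-(x+c)/\sigma$ and $1-\lambda=(c^2+\sigma)/2$. It\^o's formula, in the filtration of $W$, gives
\begin{align*}
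d\log D_s&=-(\xi_s+c)(dW_s+c\,ds)-\frac\sigma2\,ds+\frac{c^2+\sigma-\xi_s^2}{2}\,ds\\
&=-(\xi_s+c)\,dW_s-\frac12(\xi_s+c)^2\,ds .
\end{align*}
So $D$ is an exponential local martingale with $D_0=1$. It is bounded by $e^T\|F\|_\infty/F(y)$, hence it is a martingale. Under $D_T\cdot\P$, the process $W'_s=W_s+\int_0^s(\xi_u+c)\,du$ is a Brownian motion, and
\[
d\xi_s=-\sigma\xi_s\,ds+\sigma\,dW'_s,\qquad\xi_0=y.
\]
This linear equation has a unique solution. The expectation in \eqref{translate} therefore equals $\E[\Phi(Y)\,|\,\widehat Y_0=y]$, and $\widehat Y_0$ has density $F/\lambda$.
\end{proof}

\subsection{Back to the sampled individual}

Given the whole process, draw $U_K$ uniformly in $V_T$ and put $\widehat Y^K_s=X^{U_K}_{T-s}$ for $s\in[0,T]$. If $V_T$ is empty, let $X^{U_K}$ be the zero path. Write $\pi^K(\Phi)=\E[\Phi(X^{U_K})\,|\,H^K_T]$. On $\{N_T>0\}=\{\Gamma^K(1)>0\}$, the weight $e^R$ cancels:
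\begin{equation}\label{ratio}
\pi^K(\Phi)=\frac1{N_T}\sum_{i\in V_T}\Phi(X^i)=\frac{\Gamma^K(\Phi)}{\Gamma^K(1)} .
\end{equation}

\begin{thm}\label{main}
Assume that $Z^K_0$ converges in probability to $F(x)dx$, for the weak topology of finite measures. Then $\P(N_T>0)\to1$, and $\pi^K(\Phi)\to\E[\Phi(Y)]$ in probability for every bounded continuous $\Phi:\Co\to\R$. In particular, $\widehat Y^K$ converges in law in $C([0,T],\R)$ to the Ornstein-Uhlenbeck process \eqref{OU}.
\end{thm}

\begin{proof}
Apply Proposition \ref{FK} and Chebyshev's inequality conditionally on the initial condition. For $\varepsilon>0$ and $K\ge Te^T$,
\[
\P\big(|\Gamma^K(\Phi)-\langle Z^K_0,g_\Phi\rangle|>\varepsilon\big)\le\P(N_0>K)+\frac{A^{1+Te^T}\|\Phi\|^2_\infty}{K\varepsilon^2}.
\]
The right side tends to $0$, because $N_0/K\to\lambda<1$ in probability. The function $g_\Phi$ is bounded, and it is continuous by dominated convergence. So $\langle Z^K_0,g_\Phi\rangle\to\int Fg_\Phi\,dx$ in probability, and Proposition \ref{reversal} gives
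\[
\Gamma^K(\Phi)\longrightarrow\lambda e^{\lambda T}\,\E[\Phi(Y)]\qquad\text{in probability.}
\]
For $\Phi=1$ the limit is positive, so $\P(N_T>0)\to1$. By \eqref{ratio}, $\pi^K(\Phi)\to\E[\Phi(Y)]$ in probability. Since $|\pi^K(\Phi)|\le\|\Phi\|_\infty$, it follows that $\E[\Phi(X^{U_K})]\to\E[\Phi(Y)]$. Thus $X^{U_K}$ converges in law to $Y$. Time reversal is continuous on $\Co$, so $\widehat Y^K$ converges in law to $\widehat Y$.
\end{proof}

\noindent{\bf Remark:} \emph{The forward marginals, which are computed in \cite{CHMT} in order to reverse time, can now be read from \eqref{OU}. The variable $Y_t$ is Gaussian, with mean $-ce^{-\sigma(T-t)}$ and variance $\frac\sigma2(1+e^{-2\sigma(T-t)})$. Remote ancestors are thus centered near the optimum $0$, while the population is centered at $-c$.}

\medskip
The proof of Theorem \ref{intro} is complete. The same two propositions also give a rate, by the usual bias estimate for normalized particle approximations (cf.\ \cite{DM}).

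\begin{cor}
Suppose that there are $\lceil\lambda K\rceil$ founders, with independent traits of density $F/\lambda$. Then, for $K\ge Te^T$ and every Borel set $E\subset\Co$,
\[
\big|\P(\widehat Y^K\in E)-\P(\widehat Y\in E)\big|\le\frac{2A^{1+Te^T}}{\lambda^2K}.
\]
\end{cor}

\begin{proof}
Here $\lambda\le z\le1$. Propositions \ref{FK} and \ref{reversal} give $\E[\Gamma^K(\Phi)]=\mu\,\E[\Phi(Y)]$ for all bounded measurable $\Phi$, with $\mu=ze^{\lambda T}\ge\lambda$. Take $\Phi(y)=\ind_E(y_{T-\cdot})-\P(\widehat Y\in E)$, and let $\Delta=1-\Gamma^K(1)/\mu$. Both $\Gamma^K(\Phi)/\mu$ and $\Delta$ are centered, with variance at most $v=A^{1+Te^T}/(\lambda^2K)$. The identity $\Gamma^K(\Phi)=\pi^K(\Phi)\Gamma^K(1)$ also holds on extinction, and it can be written
\[
\pi^K(\Phi)=\Gamma^K(\Phi)/\mu+\pi^K(\Phi)\,\Delta .
\]
Since $|\pi^K(\Phi)|\le1$, this shows that $\|\pi^K(\Phi)\|_{L^2}\le2\sqrt v$. Taking expectations in the same identity and using the Cauchy-Schwarz inequality, we get $|\E[\pi^K(\Phi)]|=|\E[\pi^K(\Phi)\Delta]|\le2v$.
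\end{proof}

\end{document}
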